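\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZP}{\mathbb Z_+}
\newcommand{\RP}{\mathbb R_+}
\newcommand{\Exp}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Lamperti's problem with an arbitrary ergodic hidden state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random walks on the half-line whose mean drift at $x$ is close to $c/x$ and whose increment variance is close to $s^2$, where $c$ and $s^2$ are modulated by a hidden process. That process may be any stationary ergodic sequence; we make no Markov, mixing or regeneration assumption on it. It may be accompanied by a uniformly mixing internal state that reacts to the walk. We prove that the walk is transient if and only if the stationary means satisfy $2\bar c>\bar s^2$. In particular the critical case is always recurrent, however slowly the ergodic averages converge. We also obtain conditions for null and positive behaviour, and a Bessel scaling limit. This extends to general hidden processes the classification that Georgiou and Wade gave for finitely many internal states. As an application, we give the recurrence criterion for excited random walks on $\Z$ in stationary ergodic, uniformly elliptic environments with boundedly many cookies of both signs per site.
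\end{abstract}

\section{Introduction}

Near-critical stochastic systems are often driven by a second, unobserved process with a long memory. Examples include
\begin{itemize}
\item queues in heavy traffic, modulated by on--off sources with heavy-tailed periods, or by several incommensurate cycles;
\item critical populations whose rates of immigration and emigration follow a stationary external signal;
\item self-interacting walks on $\Z$, whose edge-crossing numbers form a near-critical chain, modulated by the spatial environment.
\end{itemize}

Two parts of the theory are classical. If the average drift is nonzero, then stability depends only on its sign, for \emph{every} stationary ergodic input: this is Loynes's theorem \cite{loynes}. If there is no modulation, the phase transition was located by Lamperti \cite{lamp1,lamp2,lamp3}. It occurs for drifts of order $1/x$, and a walk with drift $c/x$ and variance $s^2$ is transient precisely when $2c>s^2$. The books \cite{mpw,dkw} describe the subsequent developments.

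Georgiou and Wade \cite{gw} solved Lamperti's problem for a hidden state that takes finitely many values, and Lo and Wade \cite{lw} allowed more general drifts in that setting. In \cite{gw} the infinite case is left open, with the suggestion that the results should persist if the hidden state has return times with enough moments. The method there, like the method of correctors in \cite{lw}, needs the hidden state to equilibrate at a definite rate.

We show that an external hidden process needs no rate at all. Lamperti's criterion, including its critical case, holds for the same class of inputs as Loynes's theorem.

Here is the simplest instance. Let $(\eta_n)$ be a stationary ergodic sequence in any measurable space, and let $c$ be a function on that space with $|c|\le1$. Given the whole sequence, let $X_n$ be the Markov chain on $\ZP:=\{0,1,2,\dots\}$ that steps from $0$ to $1$, and that steps from $x\ge1$ at time $n$ to
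\begin{equation}\label{eq:example}
x\pm1\quad\text{with probability}\quad \frac12\pm\frac{c(\eta_n)}{2(x+1)}.
\end{equation}
Our main theorem says that $X_n\to\infty$ a.s.\ if $\Exp c(\eta_0)>1/2$, and that otherwise $X_n$ returns to $0$ infinitely often. This is not a consequence of averaging: the conclusion fails for some deterministic sequences whose Ces\`aro means converge (Section~\ref{sec:lln}).

\section{Model and main results}

Let $\theta$ be an ergodic measure-preserving map of a probability space $\Omega$. Let $(\F_n)_{n\ge0}$ be a filtration, and let $\omega$ be an $\F_0$-measurable random element of $\Omega$ with the invariant law. We call $\omega$ the \emph{environment}; one may think of it as the full trajectory of a hidden process, with $\theta$ the shift. For a function $F$ on $\Omega$ we write $F_n:=F(\theta^n\omega)$ and $\bar F:=\Exp F(\omega)$.

The walk $(X_n)_{n\ge0}$ is an adapted process on $\RP:=[0,\infty)$, not necessarily Markov, with increments $\Delta_n:=X_{n+1}-X_n$. We assume that, for some constants $\kappa\ge1$, $p>2$ and $\gamma>0$, the following hold a.s.\ for all $n$.
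\begin{description}
\item[(B)] $\Exp[|\Delta_n|^p\mid\F_n]\le\kappa$.
\item[(M)] There are measurable functions $c:\Omega\to[-\kappa,\kappa]$ and $s^2:\Omega\to[\kappa^{-1},\kappa]$, and adapted processes $\xi_n,\zeta_n$ with values in $[0,\kappa]$, such that, on $\{X_n\ge1\}$,
\begin{align*}
\bigl|\Exp[X_n\Delta_n+\xi_{n+1}-\xi_n\mid\F_n]-c_n\bigr|&\le\kappa X_n^{-2\gamma},\\
\bigl|\Exp[\Delta_n^2+\zeta_{n+1}-\zeta_n\mid\F_n]-s^2_n\bigr|&\le\kappa X_n^{-2\gamma}.
\end{align*}
\item[(I)] For every $K<\infty$ there are constants $m\ge1$ and $\eps>0$, not depending on $n$, with $\Pr[X_{n+m}>K\mid\F_n]\ge\eps$.
\end{description}
On first reading one may take $\xi_n=\zeta_n=0$, so that (M) prescribes drift $c_n/X_n$ and variance $s_n^2$, up to errors. The telescoping terms are there to accommodate an internal state that interacts with the walk, as in \cite{gw}; see Section~\ref{sec:strips}. Condition (I) takes the place of irreducibility. We write $\bar s^2$ for the mean of $s^2$.

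Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
Suppose that {\rm(B)}, {\rm(M)} and {\rm(I)} hold.
\begin{itemize}
\item[(i)] If $2\bar c\le\bar s^2$, then $X_n$ is recurrent: there is a constant $K<\infty$ such that $X_n\le K$ infinitely often, a.s.
\item[(ii)] If $2\bar c>\bar s^2$, then $X_n$ is transient: $X_n\to\infty$ a.s.
\end{itemize}
\end{theorem}

The next two results concern occupation frequencies and the scaling limit.

\begin{theorem}\label{thm:null}
Suppose that {\rm(B)}, {\rm(M)} and {\rm(I)} hold, and put
\[
\nu_n(K):=\frac1n\sum_{k=0}^{n-1}\Pr[X_k\le K\mid\F_0].
\]
\begin{itemize}
\item[(i)] If $2\bar c+\bar s^2<0$, then $\liminf_{n\to\infty}\nu_n(K)>0$ a.s., for some $K<\infty$.
\item[(ii)] If $2\bar c+\bar s^2>0$, then $\lim_{n\to\infty}\nu_n(K)=0$ a.s., for every $K<\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:limit}
Suppose that {\rm(B)}, {\rm(M)} and {\rm(I)} hold, and that $2\bar c+\bar s^2>0$. Then, a.s., the conditional law of $((n\bar s^2)^{-1/2}X_{\lfloor nt\rfloor})_{t\ge0}$ given $\F_0$ converges weakly to that of a Bessel process of dimension $1+2\bar c/\bar s^2$ started at $0$.
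\end{theorem}

\begin{remarks}
(i) The case $2\bar c=\bar s^2$ is the most delicate. Without modulation, changing $c$ by a multiple of $1/\log x$ can already turn recurrence into transience \cite{mai}. Here the average of $2c_n-s_n^2$ over the natural time-scale $x^2$ may tend to $0$ far more slowly than $1/\log x$.

(ii) Our results fall short of those of \cite{gw} in two respects. We require polynomially small errors in (M) throughout, whereas for finitely many states errors $o(1)$ suffice away from the boundary cases. Also, when $2\bar c+\bar s^2=0$ we prove recurrence, but we do not decide between the two alternatives of Theorem~\ref{thm:null}.
\end{remarks}

Section~\ref{sec:examples} gives applications and relates them to earlier work. Section~\ref{sec:analysis} constructs the Lyapunov functions, and Section~\ref{sec:proofs} uses them to prove the three theorems. The appendix proves the result on excited random walks.

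We close this section with a word on the method. The walk is compared with the random operator
\begin{equation}\label{eq:L}
Lu:=\frac{s^2}{2}u''+\frac cx u'=\frac1x\Bigl(\frac{s^2}{2}xu'+\beta u\Bigr)',\qquad \beta:=c-\frac{s^2}{2}.
\end{equation}
The second form shows that the measure $x\ud x$ is invariant for \emph{every} value of the hidden state, and that the term containing $\beta$ is antisymmetric with respect to it. This has two consequences. First, there is an exact flux identity, which detects the sign of $\bar\beta$ using only the mean ergodic theorem. Second, there are energy estimates in which $\beta$ does not appear, and these let us absorb the difference between the walk and the operator by a contraction argument.

Solving equations on the space of environments is a standard device in homogenization \cite{pv}. The flux identity is close in spirit to Zerner's computation of the drift consumed by an excited random walk \cite{zerner}. Other kinds of inhomogeneity in Lamperti's problem have been studied by different methods: see \cite{mw} for static random environments, and \cite{mv,nn} for drifts that are powers of space and time.

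\section{Examples and remarks on the literature}\label{sec:examples}

\subsection{Walks on half strips}\label{sec:strips}

Let $S$ be a measurable space. Given $\omega$, let $(X_n,\eta_n)$ be a Markov chain on $\RP\times S$ whose transition kernel at time $n$ is a function of $\theta^n\omega$. For a step from $(x,i)$ in environment $\omega$, let $\mu_k(\omega,x,i)$ be the $k$th moment of the increment of $X$, and let $q_{\omega,x}(i,\cdot)$ be the law of the new internal state. Suppose that there are bounded functions $\hat c,\hat s^2$ on $\Omega\times S$, kernels $q_\omega$ on $S$, and probability measures $\pi_\omega$ on $S$, such that
\begin{gather}
\sup_{\omega,i}\Bigl(|x\mu_1-\hat c|+|\mu_2-\hat s^2|+\|q_{\omega,x}(i,\cdot)-q_\omega(i,\cdot)\|\Bigr)=O(x^{-2\gamma}),\label{eq:strip1}\\
\sum_{k\ge0}\ \sup_{\omega,i}\ \|q_\omega q_{\theta\omega}\cdots q_{\theta^{k-1}\omega}(i,\cdot)-\pi_{\theta^k\omega}\|<\infty,\label{eq:strip2}
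\end{gather}
where $\|\cdot\|$ is total variation. Put $c(\omega):=\int\hat c(\omega,i)\pi_\omega(\mathrm di)$, and define $s^2(\omega)$ from $\hat s^2$ in the same way.

\begin{corollary}\label{cor:strip}
Suppose that {\rm(B)}, {\rm(I)}, \eqref{eq:strip1} and \eqref{eq:strip2} hold, and that $\inf_\omega s^2(\omega)>0$. Then the conclusions of Theorems~\ref{thm:main}--\ref{thm:limit} hold.
\end{corollary}

\begin{proof}
By \eqref{eq:strip2}, the function
\[
g(\omega,i):=\sum_{k\ge0}\bigl(q_\omega\cdots q_{\theta^{k-1}\omega}(i,\cdot)-\pi_{\theta^k\omega}\bigr)\,\hat c(\theta^k\omega,\cdot)
\]
is bounded, and it solves the Poisson equation $\hat c(\omega,\cdot)+q_\omega g(\theta\omega,\cdot)-g(\omega,\cdot)=c(\omega)$. By \eqref{eq:strip1}, the first inequality in (M) holds with $\xi_n=g(\theta^n\omega,\eta_n)+\sup|g|$. The second is obtained in the same way from $\hat s^2$.
\end{proof}

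If $\Omega$ is a single point and $S$ is finite, this is the model of \cite{gw} under its assumptions (Q$_\infty^+$) and (M$_{\rm L}^+$). Aperiodicity is not needed there, since the Poisson equation is solvable for any finite irreducible $q$.

At the other extreme, let $\omega$ be the trajectory of a positive-recurrent Markov chain on a countable set. Then the classification holds with no condition on return times beyond a finite mean. One may equally take an irrational rotation, or a function of a long-range dependent Gaussian sequence. Corollary~\ref{cor:strip} allows both kinds of hidden state at once. Only the component that reacts to the walk is required to mix.

\subsection{Excited random walks}

A \emph{cookie environment} is an array $\omega(y,i)\in[0,1]$, for $y\in\Z$ and $i\ge1$. The \emph{excited random walk} starts at $0$, and on its $i$th visit to $y$ it steps to $y+1$ with probability $\omega(y,i)$, and to $y-1$ otherwise. The basic parameter is the mean total drift per site,
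\[
\delta:=\Exp\sum_{i\ge1}\bigl(2\omega(0,i)-1\bigr).
\]

Two criteria are known, and both place the transition at $|\delta|=1$. Zerner \cite{zerner} treats stationary ergodic stacks $\omega(y,\cdot)$, but needs $\omega(y,i)\ge1/2$. Kosygina and Zerner \cite{kz} allow boundedly many cookies of both signs, but need the stacks to be i.i.d. See \cite{kzsurvey} for a survey. For ergodic stacks with both signs, Amir, Berger and Orenshtein \cite{abo} proved a zero--one law for directional transience. To our knowledge it has remained open which alternative occurs. Theorem~\ref{thm:main} answers this question.

\begin{theorem}\label{thm:cookies}
Let the sequence $(\omega(y,\cdot))_{y\in\Z}$ be stationary and ergodic. Suppose that, for some constants $M<\infty$ and $\eps>0$, we have $\eps\le\omega(y,i)\le1-\eps$ for all $i$, and $\omega(y,i)=1/2$ for $i>M$. Then, a.s., the excited random walk returns to $0$ infinitely often if $|\delta|\le1$, tends to $+\infty$ if $\delta>1$, and tends to $-\infty$ if $\delta<-1$.
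\end{theorem}

The proof, in Appendix~\ref{sec:appendix}, uses the branching structure of edge crossings from \cite{kz}. Lamperti-type criteria were applied to that structure, for identical stacks, in \cite{kos}.

\subsection{A law of large numbers is not enough}\label{sec:lln}

Consider the walk \eqref{eq:example}, with a deterministic sequence $c_n$ in place of $c(\eta_n)$. Put $\eps_j=j^{-2/3}$. Let $c_n=-1$ on the intervals $[N_j,(1+\eps_j)N_j]$, and $c_n=1$ elsewhere. If $N_j$ grows fast enough, then the Ces\`aro means of $c_n$ converge to $1$, which is well inside the transient regime. Nevertheless the walk is recurrent.

To see this, apply Theorem~\ref{thm:limit} with $c\equiv1$ between consecutive intervals. For rapidly growing $N_j$, it shows that $X_{N_j}^2\le\eps_jN_j/4$ with probability at least a constant times $\eps_j^{3/2}=1/j$, given the past up to the end of the previous interval. During the $j$th interval, $X_n^2$ has drift at most $-1/2$ while $X_n\ge3$. So from such a state the walk enters $[0,2]$ during the interval with probability bounded below. The conditional Borel--Cantelli lemma finishes the argument.

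\section{Analysis via a stationary equation}\label{sec:analysis}

\subsection{Overview}

Assume (B) and (M) throughout this section. Decreasing $p$ and $\gamma$ if necessary, we take $p=2+2\gamma\le3$. The symbol $C$ denotes a constant that may depend on $\kappa$, $\gamma$ and the law of the coefficients, but never on the parameters $r$ and $\varrho$ introduced below.

We work with functions $u(\omega,x)$. Primes denote derivatives in $x$, and we write $\Theta u(\omega,x):=u(\theta\omega,x)$ and $u_n(x):=u(\theta^n\omega,x)$. The operator \eqref{eq:L} with coefficients $c_n,s_n^2$ is denoted by $L_n$. For $r\ge1$ and $\varrho\in(0,1)$ we study the equation
\begin{equation}\label{eq:main}
\A u:=u-\varrho\Theta u-Lu=f\qquad\text{on }\Omega\times(r,\infty).
\end{equation}
Its solution $h$ with $f=0$ and boundary value $1$ plays the role of a discounted probability of hitting $[0,r]$. We first determine how $h$ behaves as $\varrho\uparrow1$. We then add a small correction to $h$, or to $1-h$, to obtain a supermartingale for the walk.

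\subsection{An increment estimate}

To account for the telescoping terms in (M), we evaluate test functions at slightly displaced points. For $F:\R\to\R$, put
\[
\av F_n:=\frac12\sum_{\pm}F\Bigl(X_n+\frac{\xi_n}{1+X_n}\pm\sqrt{\zeta_n}\Bigr).
\]
The displacements are bounded, and $\av F_n\ge0$ if $F\ge0$.

\begin{lemma}\label{lem:taylor}
Let $x=X_n\ge1$, and let $F$ be an $\F_n$-measurable $C^3$ function. Suppose that $|y^kF^{(k)}(y)|\le N$ for $y\in[x/2,2x]$ and $k\le3$, and that $|F(y)|\le N(1+|y|/x)^2$ for all $y$. Then
\[
\bigl|\Exp[\av F_{n+1}\mid\F_n]-\av F_n-L_nF(x)\bigr|\le CNx^{-2-2\gamma}.
\]
\end{lemma}

\begin{proof}
For every $d\in\R$,
\begin{equation}\label{eq:taylor}
|F(x+d)-F(x)-dF'(x)-\tfrac12d^2F''(x)|\le CN|d/x|^p.
\end{equation}
For $|d|\le x/2$ this is Taylor's theorem, and for $|d|>x/2$ each term on the left is at most $CN(d/x)^2$.

Let $x+D_0$ and $x+D_1$ be the arguments of $F$ in $\av F_n$ and $\av F_{n+1}$. Let $\mathbf E$ denote expectation given $\F_n$, with the sign $\pm$ chosen by an independent fair coin. Then $D_0$ is bounded and $\mathbf E|D_1|^p\le C$. Splitting according to whether $|\Delta_n|\le x/2$, and using (B), we get
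\[
\mathbf E\Bigl|\frac1{1+X_{n+1}}-\frac1x\Bigr|\le\frac C{x^2},\qquad \mathbf E\frac{1+|\Delta_n|}{1+X_{n+1}}\le\frac Cx .
\]
Hence (M) gives
\[
x\,\mathbf E[D_1-D_0]=c_n+O(x^{-2\gamma}),\qquad \mathbf E[D_1^2-D_0^2]=s_n^2+O(x^{-2\gamma}).
\]
Now apply \eqref{eq:taylor} with $d=D_1$ and with $d=D_0$, and subtract.
\end{proof}

\subsection{Solvability and regularity}

Let $H$ be the space of functions $u$ such that $u$ and $u'$ are square-integrable on $\Omega\times(r,\infty)$ with respect to $\Pr\otimes x\ud x$. Let $H_0$ consist of those $u\in H$ with $u(\cdot,r)=0$. Put $\D(u):=\Exp\int_r^\infty(u')^2x\ud x$. By the Cauchy--Schwarz inequality, if $u(\cdot,r)=0$ then
\begin{equation}\label{eq:hardy}
\Exp\, u(x)^2\le\log(x/r)\,\Exp\int_r^x(u')^2y\ud y .
\end{equation}

By \eqref{eq:L}, the bilinear form of $\A$ is
\[
a(u,v):=\Exp\int_r^\infty\Bigl((u-\varrho\Theta u)\,v\,x+\frac{s^2}2u'v'x-\beta u'v\Bigr)\ud x .
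\]
It is bounded on $H$. For $u\in H_0$ we have $\int u'u\ud x=0$, and $\Theta$ is an isometry, so
\begin{equation}\label{eq:coercive}
a(u,u)\ge(1-\varrho)\,\Exp\int_r^\infty u^2x\ud x+\frac{\D(u)}{2\kappa}.
\end{equation}
By the Lax--Milgram theorem, \eqref{eq:main} has a unique solution $Gf\in H_0$ for every square-integrable $f$. Likewise there is a unique $h\in H$ with
\[
\A h=0,\qquad h(\cdot,r)=1 .
\]

The usual comparison principle holds. Indeed, suppose that $u\in H$, that $u(\cdot,r)\ge0$, and that $\A u\ge0$ weakly. Then $a(u^+,u^-)\le0$, so $0\le a(u,u^-)\le-a(u^-,u^-)$, and \eqref{eq:coercive} forces $u^-=0$. In particular $Gf\ge0$ if $f\ge0$, and $h\ge0$. Testing against $(h-1)^+$ shows in the same way that $h\le1$.

We also need a lower bound for $h$ near the boundary. Choose $q$ with $q(q+1)/(2\kappa)-\kappa q\ge1$, so that $Lx^{-q}\ge x^{-q-2}$. If $1-\varrho\le(14r)^{-2}$, then $\phi(x)=((r/x)^q-14^{-q})^+$ satisfies $\A\phi\le0$ weakly. Comparison gives
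\begin{equation}\label{eq:barrier}
h\ge c_0:=7^{-q}-14^{-q}\quad\text{on }[r,7r],\qquad\text{if }1-\varrho\le(14r)^{-2}.
\end{equation}

To measure smoothness, define the random variables
\[
N_\rho(u):=\max_{0\le k\le4}\ \sup_{\rho\le x\le2\rho}|x^ku^{(k)}(x)|,\qquad |u|_*:=\sup_{j\ge1}2^{-\gamma j}N_{2^jr}(u).
\]
Thus $|x^ku^{(k)}(x)|\le(x/r)^\gamma|u|_*$ for $x\ge2r$ and $k\le4$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the norms of $L^1(\Omega)$ and $L^2(\Omega)$.

\begin{lemma}\label{lem:regularity}
Suppose that $\A u=f$, where $u$, $u'$ and all $x$-derivatives of $f$ are square-integrable on $\Omega\times(r,R)$ for every $R<\infty$. For $\rho\ge2r$ and $I=[\rho/2,4\rho]$,
\[
\Exp N_\rho(u)^2\le\frac C\rho\int_I\Exp\, u^2\ud x+C\rho^4\,\Exp\max_{k\le4}\sup_I|x^kf^{(k)}|^2 .
\]
\end{lemma}

\begin{proof}
The equation expresses $u''$ in terms of $u$, $\Theta u$, $u'$ and $f$. By induction, all $x$-derivatives of $u$ are square-integrable on $\Omega\times I$. For $0\le k\le4$, the function $v=u^{(k)}$ satisfies
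\[
v-\varrho\Theta v-\tfrac12s^2v''=(cu'/x)^{(k)}+f^{(k)} .
\]
Let $\varphi$ be a cut-off function supported in $I$, with $|\varphi'|\le C/\rho$. Multiply by $\varphi^2v$ and integrate with respect to $\Pr\otimes\mathrm dx$. The contribution of $v-\varrho\Theta v$ is non-negative, by the invariance of $\Pr$. Integration by parts and Young's inequality then give
\[
\Exp\int\varphi^2|u^{(k+1)}|^2\ud x\le C\,\Exp\int_{\operatorname{supp}\varphi}\Bigl(\sum_{i=0}^k\rho^{2(i-k-1)}|u^{(i)}|^2+\rho^2|f^{(k)}|^2\Bigr)\ud x .
\]
Use this for $k=0,\dots,4$ on five nested intervals shrinking to $[\rho,2\rho]$, and apply the one-dimensional Sobolev inequality.
\end{proof}

Since $0\le h\le1$, it follows that
\begin{equation}\label{eq:hreg}
\Exp N_\rho(h)^2\le\frac C\rho\int_{\rho/2}^{4\rho}\Exp\, h\ud x\le C\quad(\rho\ge2r),\qquad \bigl\||h|_*\bigr\|_2\le C.
\end{equation}

All the errors that arise from Lemma~\ref{lem:taylor} will be bounded by random multiples of the single function
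\[
\psi(x):=x^{-2-2\gamma}(x/r)^\gamma .
\]
The next lemma shows that such errors have a small effect, uniformly in $\varrho$ and whatever the value of $\bar\beta$.

\begin{lemma}\label{lem:green}
For every $A\in L^2(\Omega)$, we have $\bigl\||G(A\psi)|_*\bigr\|_2\le Cr^{-2\gamma}\|A\|_2$.
\end{lemma}

\begin{proof}
Let $w=G(A\psi)$. By \eqref{eq:coercive} and \eqref{eq:hardy},
\[
\frac{\D(w)}{2\kappa}\le\Exp\int_r^\infty A\psi w\,x\ud x\le\|A\|_2\,\D(w)^{1/2}\int_r^\infty\psi(x)\sqrt{\log(x/r)}\,x\ud x .
\]
The last integral is a constant times $r^{-2\gamma}$. So $\D(w)\le Cr^{-4\gamma}\|A\|_2^2$. Also $x^{k+2}|\psi^{(k)}(x)|\le Cr^{-2\gamma}$ for $x\ge r$ and $k\le4$. Lemma~\ref{lem:regularity} and \eqref{eq:hardy} now give
\[
\Exp N_{2^jr}(w)^2\le C(j+2)\,r^{-4\gamma}\|A\|_2^2 .
\]
Multiply by $2^{-2\gamma j}$ and sum over $j\ge1$.
\end{proof}

\subsection{Flux estimates}

This is where ergodicity enters. For a bounded function $F$ on $\Omega$ with $\bar F=0$, and for $t>0$, put
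\[
\eps_F(t):=\inf_{m\ge1}\Bigl(\Bigl\|\frac1m\sum_{k=0}^{m-1}\Theta^kF\Bigr\|_1+mt\Bigr).
\]
By the mean ergodic theorem, $\eps_F(t)\downarrow0$ as $t\downarrow0$. We shall not need any rate.

Let $\Phi:[0,1]\to[0,1]$ have Lipschitz constant at most $2$. We claim that, for $x\ge2r$,
\begin{equation}\label{eq:average}
\bigl|\Exp[F\,\Phi(h(x))]\bigr|\le C_F\,\eps_F(x^{-2}+1-\varrho),
\end{equation}
where $C_F$ depends only on $\kappa$ and $\sup|F|$. Indeed, $\Theta h-h=(1-\varrho)\Theta h-Lh$, so \eqref{eq:hreg} gives $\|\Theta h(x)-h(x)\|_1\le C(x^{-2}+1-\varrho)$. By invariance, $\Exp[F\Phi(h)]=\Exp[\Theta^kF\cdot\Phi(\Theta^kh)]$. For $k<m$, this differs from $\Exp[\Theta^kF\cdot\Phi(h)]$ by at most $C_Fm(x^{-2}+1-\varrho)$. Averaging over $k<m$ proves \eqref{eq:average}.

\begin{lemma}\label{lem:flux-rec}
If $\bar\beta\le0$, then, for each fixed $r$, we have $\bigl\||1-h|_*\bigr\|_2\to0$ as $\varrho\uparrow1$.
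\end{lemma}

\begin{proof}
Let $v=1-h$. Then $0\le v\le1$, $v(\cdot,r)=0$ and $\A v=1-\varrho$. Fix a smooth non-increasing function $\varphi_0$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R>2r$, put $\varphi(x)=\varphi_0(\log x/\log R)$. Then
\[
\int|\varphi'|\ud x=1,\qquad\int|(x\varphi')'|\ud x\le\frac C{\log R}.
\]

Test the equation against $\varphi v$. The term containing $v-\varrho\Theta v$ is non-negative. After one integration by parts we obtain
\[
\frac1{2\kappa}\Exp\int_r^\infty\varphi\,(v')^2x\ud x\le\frac14\int(x\varphi')'\,\Exp[s^2v^2]\ud x+\frac12\int|\varphi'|\,\Exp[\beta v^2]\ud x+(1-\varrho)\int_r^\infty\varphi\,x\ud x .
\]
Put $F=\beta-\bar\beta$. Since $\bar\beta\le0$, we have $\Exp[\beta v^2]\le\Exp[Fv^2]$. On the support of $\varphi'$, this is at most $C\eps_F(R^{-2}+1-\varrho)$, by \eqref{eq:average}. Therefore
\[
\limsup_{\varrho\uparrow1}\Exp\int_r^R(v')^2x\ud x\le\frac C{\log R}+C\eps_F(2R^{-2}).
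\]
The left side is non-decreasing in $R$, and the right side tends to $0$ as $R\to\infty$. So the left side vanishes for every $R$.

By \eqref{eq:hardy} and Lemma~\ref{lem:regularity}, $\Exp N_\rho(v)^2\to0$ for each $\rho\ge2r$. These quantities are uniformly bounded, by \eqref{eq:hreg}. Dominated convergence in the bound $\Exp|v|_*^2\le\sum_j2^{-2\gamma j}\,\Exp N_{2^jr}(v)^2$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:flux-trans}
Suppose that $\bar\beta>0$. Put $\alpha=2\bar\beta/\bar s^2$ and $F=\beta-\alpha s^2/2$. Then, for $x\ge2r$,
\[
\Exp\, h(x)\le C(r/x)^\alpha+C\eps_F(r^{-2}+1-\varrho).
\]
\end{lemma}

\begin{proof}
Consider the mean flux $J(x):=\Exp[\frac12s^2xh'+\beta h]$. Taking expectations in $\A h=0$ and using \eqref{eq:L}, we find that $J'(x)=(1-\varrho)\,x\,\Exp\, h(x)\ge0$. Since $h\in H$, we also have $\int_r^\infty J(x)^2x^{-1}\ud x<\infty$. Hence $J$ increases to $0$, and so $J\le0$.

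With $m(x):=\Exp[s^2h(x)]$, the inequality $J\le0$ reads
\[
xm'(x)+\alpha m(x)\le-2\,\Exp[Fh(x)].
\]
As $\bar F=0$, \eqref{eq:average} bounds the right side by $C\eps_F(r^{-2}+1-\varrho)$ for $x\ge2r$. Multiply by $x^{\alpha-1}$ and integrate from $2r$. The result follows, because $m(2r)\le\kappa$ and $\Exp\, h\le\kappa m$.
\end{proof}

\subsection{Lyapunov functions for the walk}

Fix a smooth function $\chi_0:\R\to[0,1]$, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$, and put $\chi(x)=\chi_0(x/r)$. The next lemma treats two cases together. The case $e=0$ will give recurrence, and the case $e=1$ transience.

\begin{lemma}\label{lem:lyapunov}
There is a constant $r_0$ with the following property. Let $r\ge r_0$ and $\varrho\in(0,1)$, and let $(u^0,e)$ be either $(1-h,0)$ or $(h,1)$. Then there is a function $w\ge0$ with
\begin{equation}\label{eq:wsmall}
\bigl\||w|_*\bigr\|_2\le Cr^{-2\gamma}\bigl(e+\bigl\||u^0|_*\bigr\|_2\bigr)
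\end{equation}
such that, if $U:=\chi\cdot(u^0+w)+e(1-\chi)$ and $V_n:=\av{U_n}_n$, then $V_n\ge0$ and
\begin{equation}\label{eq:super}
\varrho\,\Exp[V_{n+1}\mid\F_n]\le V_n-(1-e)(1-\varrho)\qquad\text{on }\{X_n>6r\}.
\end{equation}
\end{lemma}

\begin{proof}
For a non-negative $A\in L^2(\Omega)$, to be chosen later, put $w=G(A\psi)\ge0$ and $u=u^0+w$. Then $\A u=f$, where $f=(1-e)(1-\varrho)+A\psi$. At time $n$ this equation says that
\begin{equation}\label{eq:timen}
\varrho u_{n+1}=u_n-L_nu_n-f_n .
\end{equation}

Let $x=X_n>6r$. On $[x/2,2x]$ we have $U=u$, and for large $r_0$ this interval contains both points used in $\av\cdot_n$. The function $U_{n+1}$ is $\F_0$-measurable, and it satisfies the hypotheses of Lemma~\ref{lem:taylor} with $N=C(x/r)^\gamma(e+|u_{n+1}|_*)$. Hence
\[
\varrho\,\Exp[V_{n+1}\mid\F_n]-V_n\le\av{\varrho u_{n+1}-u_n}_n+\varrho L_nu_{n+1}(x)+C\psi(x)\,(e+|u_{n+1}|_*).
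\]
By \eqref{eq:timen}, the first two terms on the right add up to
\[
\bigl(L_nu_n(x)-\av{L_nu_n}_n\bigr)-L_n^2u_n(x)-\bigl(\av{f_n}_n+L_nf_n(x)\bigr).
\]
The first two of these three terms are at most $Cx^{-3}(x/r)^\gamma|u_n|_*\le C\psi(x)|u_n|_*$ in absolute value. For large $r_0$, we also have
\[
\av{f_n}_n+L_nf_n(x)\ge(1-e)(1-\varrho)+\tfrac12A_n\psi(x).
\]
So there is a constant $C_1$, not depending on $r$, $\varrho$ or $A$, such that \eqref{eq:super} holds whenever
\begin{equation}\label{eq:fixed}
A=C_1\bigl(e+|u|_*+\Theta|u|_*\bigr),\qquad\text{where }u=u^0+G(A\psi).
\end{equation}

Regard the right side of \eqref{eq:fixed} as a function of $A$. It maps the non-negative cone of $L^2(\Omega)$ to itself. Since $|\cdot|_*$ is a seminorm, Lemma~\ref{lem:green} shows that this map has Lipschitz constant at most $CC_1r^{-2\gamma}$, which is at most $1/2$ for large $r_0$. It therefore has a fixed point $A$, and $\|A\|_2\le C(e+\||u^0|_*\|_2)$. A further application of Lemma~\ref{lem:green} gives \eqref{eq:wsmall}.
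\end{proof}

\section{Proofs of main results}\label{sec:proofs}

The proof of transience uses the scaling limit, so we begin with Theorems~\ref{thm:null} and~\ref{thm:limit}. In Sections~\ref{sec:occ} and~\ref{sec:weak} we work conditionally on $\F_0$, with an environment that is typical for the ergodic theorem.

Put $b:=2c+s^2$ and $Z_n:=\av{y\mapsto y^2}_n$. Then $X_n^2\le Z_n\le X_n^2+C$. By Lemma~\ref{lem:taylor}, and by (B) when $X_n<1$,
\begin{equation}\label{eq:Z}
\bigl|\Exp[Z_{n+1}-Z_n\mid\F_n]-b_n\bigr|\le C(1+X_n)^{-2\gamma}.
\end{equation}

\subsection{Occupation frequencies}\label{sec:occ}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
(i) Summing \eqref{eq:Z} and using $Z_n\ge0$, we get, for every $K$,
\[
0\le\frac{Z_0}n+\frac1n\sum_{k<n}b_k+C\nu_n(K)+CK^{-2\gamma}.
\]
If $\bar b<0$, it suffices to choose $K$ with $CK^{-2\gamma}<|\bar b|$.

(ii) Suppose that $\bar b>0$. We may assume that $K$ is large. Fix $\eps>0$. As in Loynes's construction, call a time $n$ \emph{good} if
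\[
\sum_{k=n}^{n+m-1}(b_k-\bar b/2)\ge-B\qquad\text{for all }m\ge0 .
\]
By the ergodic theorem, we can choose the constant $B$ so that the good times have density at least $1-\eps$.

We claim that there are constants $K'>K$, $c_1>0$ and $m_0$ such that, whenever $n$ is good and $X_n\ge K'$,
\begin{equation}\label{eq:tail}
\Pr[X_j>K\text{ for }n\le j\le n+m\mid\F_n]\ge c_1/m\qquad\text{for all }m\ge m_0 .
\end{equation}

Take $K'$ with $K'^2\ge K^2+C+B+1$, where $C$ is the bound on $Z_n-X_n^2$. Let $R>K'$ be large. Choose a smooth $F$ with $F(y)=y^2$ for $|y|\le3R$ and $0\le F(y)\le\min(y^2,16R^2)$ for all $y$. While $K<X_k<R$, Lemma~\ref{lem:taylor} applies with $N=CX_k^2$, and shows that $\av F_k$ has conditional drift at least $b_k-\bar b/2$.

Suppose that $X_n<R$, and let $\tau$ be the first exit time from $(K,R)$ after $n$. It is a.s.\ finite, by (I). Since $n$ is good, optional stopping gives
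\[
K'^2-B\le\Exp[\av F_\tau\mid\F_n]\le K^2+C+16R^2\,\Pr[X_\tau\ge R\mid\F_n].
\]
So the walk reaches $[R,\infty)$ before $[0,K]$ with probability at least $1/(16R^2)$. This is trivially true also when $X_n\ge R$.

Next take a smooth $F:\R\to[0,1]$, equal to $1$ on $(-\infty,R/4]$ and to $0$ on $[3R/4,\infty)$, with $|F^{(k)}|\le CR^{-k}$ for $k\le3$. By Lemma~\ref{lem:taylor}, $\av F_k$ has drift at most $CR^{-2}$ while $X_k>R/8$. Hence, from $[R,\infty)$, the walk enters $[0,R/8]$ within $m$ steps with probability at most $Cm/R^2$. Taking $R$ to be a large multiple of $\sqrt m$ proves \eqref{eq:tail}.

Let $m_1$ and $\eps_1$ be the constants given by (I) for the level $K'$, and put $a_k=\Pr[X_k\le K\mid\F_0]$. For a fixed time $T$, consider the events
\[
E_m:=\{X_{T-m-m_1}\le K,\text{ and }X_j>K\text{ for }T-m\le j\le T\}.
\]
On $E_m$, the last visit to $[0,K]$ before $T$ lies in $[T-m-m_1,T-m)$. So at most $m_1$ of these events can occur. By (I) and \eqref{eq:tail}, for $T\ge M+m_1$,
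\[
\sum_{m=m_0}^M\frac{c_1\eps_1}m\,a_{T-m-m_1}\1\{T-m\text{ is good}\}\le m_1 .
\]
Average over $T\le n$, let $n\to\infty$, and then let $M\to\infty$. Since $\sum1/m$ diverges, the Ces\`aro means of $a_k\1\{k+m_1\text{ is good}\}$ tend to $0$. Thus $\limsup_n\nu_n(K)\le\eps$, and $\eps$ was arbitrary.
\end{proof}

\subsection{Convergence in distribution}\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Put $z_k=X_k^2/n$. Let $\phi$ be smooth with compact support, and put $F(y)=\phi(y^2/n)-\phi(0)$. Then $\av F_k=\phi(z_k)-\phi(0)+O(n^{-1/2})$, uniformly in $k$. Lemma~\ref{lem:taylor}, with $N=C_\phi X_k^2/n$, together with (B) when $X_k<1$, gives
\begin{equation}\label{eq:gen}
n\,\Exp[\av F_{k+1}-\av F_k\mid\F_k]=b_k\phi'(z_k)+2s_k^2z_k\phi''(z_k)+O\bigl((1+X_k)^{-2\gamma}\bigr).
\end{equation}

The right side is bounded. Also, by \eqref{eq:Z} and the maximal inequality,
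\[
\Pr\Bigl[\max_{k\le nt}z_k\ge A\Bigm|\F_0\Bigr]\le\frac{Z_0/n+Ct}A .
\]
These two facts imply that the processes $(z_{\lfloor nt\rfloor})_{t\ge0}$ are tight \cite[Theorems 3.9.1 and 3.9.4]{ek}. By (B), $n^{-1/2}\max_{k\le nt}|\Delta_k|\to0$ in probability, so every limit is continuous.

Sum \eqref{eq:gen} over $k<nt$ and divide by $n$. The error terms vanish in $L^1$, by Theorem~\ref{thm:null}(ii). The functions $n^{-1}\sum_{k<nt}b_k$ and $n^{-1}\sum_{k<nt}s_k^2$ are uniformly Lipschitz up to $O(1/n)$, and they converge locally uniformly to $\bar bt$ and $\bar s^2t$. Hence every limit process starts at $0$ and solves the martingale problem on $\RP$ for
\[
\phi\mapsto\bar b\,\phi'(z)+2\bar s^2z\,\phi''(z).
\]
The unique solution is $\bar s^2$ times a squared Bessel process of dimension $\bar b/\bar s^2$ \cite[Chapter XI]{ry}.
\end{proof}

\subsection{Recurrence classification}

For a time $n$ and a level $r\ge r_0$, let $\sigma:=\inf\{k\ge n:X_k\le6r\}$.

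\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Here $\bar\beta\le0$. Fix $r=r_0$ and $n$, and apply Lemma~\ref{lem:lyapunov} with $e=0$. By \eqref{eq:super}, the process
\[
\varrho^{k-n}V_k+1-\varrho^{k-n},\qquad k\ge n,
\]
stopped at $\sigma$, is a non-negative supermartingale. On $\{\sigma=\infty\}$ its lower limit is at least $1$. So, on $\{X_n>6r\}$,
\[
\Pr[\sigma=\infty\mid\F_n]\le V_n\le C(X_n/r)^\gamma\bigl(|1-h_n|_*+|w_n|_*\bigr).
\]
The left side does not depend on $\varrho$. By Lemma~\ref{lem:flux-rec}, \eqref{eq:wsmall} and stationarity, the right side tends to $0$ in probability as $\varrho\uparrow1$. Thus $\sigma<\infty$ a.s. This holds for every $n$, so the assertion follows with $K=6r_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Here $\bar\beta>0$. Fix $\eps\in(0,1/8)$. For large $n$, put
\[
r=\eps^2\sqrt n,\qquad B_n=\{2\eps\le n^{-1/2}X_n\le1/(2\eps)\}.
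\]
Apply Lemma~\ref{lem:lyapunov} with $e=1$ and $1-\varrho\le(14r)^{-2}$. Then $\varrho^{k-n}V_k$, stopped at $\sigma$, is a non-negative supermartingale. By \eqref{eq:barrier}, $U\ge c_0$ on $(-\infty,7r]$, so $V_\sigma\ge c_0$ on $\{\sigma<\infty\}$. Hence
\[
c_0\,\Exp[\varrho^{\sigma-n}\mid\F_n]\le V_n,\qquad\text{where }\varrho^\infty:=0 .
\]

On $B_n$, the points used in $\av\cdot_n$ lie in $[\eps^{-1}r,\eps^{-3}r]$. Since $n$ is deterministic, $\theta^n\omega$ has the invariant law, and therefore
\[
c_0\,\Exp[\varrho^{\sigma-n}\1_{B_n}]\le\sum_{j:\ (2\eps)^{-1}\le2^j\le\eps^{-3}}\Exp\bigl[N_{2^jr}(h)+N_{2^jr}(w)\bigr].
\]
We bound the terms containing $h$ by \eqref{eq:hreg} and Lemma~\ref{lem:flux-trans}, and those containing $w$ by \eqref{eq:wsmall} and \eqref{eq:hreg}. Letting $\varrho\uparrow1$ gives
\[
\Pr[\sigma<\infty]\le1-\Pr[B_n]+C\eps^{\alpha/2}+C_\eps\bigl(\eps_F(2r^{-2})^{1/2}+r^{-2\gamma}\bigr),
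\]
where $\alpha$ and $F$ are as in Lemma~\ref{lem:flux-trans}, and $C_\eps$ does not depend on $n$.

Now let $n\to\infty$, so that $r\to\infty$. On the event $\{\liminf_kX_k<\infty\}$ we have $\sigma<\infty$ for all large $n$. Theorem~\ref{thm:limit} applies, because $2\bar c+\bar s^2>0$, and it shows that $n^{-1/2}X_n$ converges in distribution to a random variable $Y$ with a density on $(0,\infty)$. By Fatou's lemma,
\[
\Pr\Bigl[\liminf_{k\to\infty}X_k<\infty\Bigr]\le\Pr\bigl[Y\notin[2\eps,1/(2\eps)]\bigr]+C\eps^{\alpha/2}.
\]
The right side tends to $0$ as $\eps\downarrow0$.
\end{proof}

\appendix

\section{Proof of the criterion for excited random walks}\label{sec:appendix}

\begin{proof}[Proof of Theorem~\ref{thm:cookies}]
Given $\omega$, let $B_{y,i}$ be independent Bernoulli variables with means $\omega(y,i)$. The walk steps to the right on its $i$th visit to $y$ if and only if $B_{y,i}=1$. Almost surely, each sequence $(B_{y,i})_{i\ge1}$ contains infinitely many zeros and infinitely many ones. So if the walk visits some site infinitely often, it visits every site infinitely often.

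Let $\Gamma_y(k)$ be the number of ones before the $k$th zero in the sequence at $y$, with $\Gamma_y(0)=0$. The function $\Gamma_y$ is non-decreasing and tends to infinity. For $k\ge1$, define
\[
Q^k_0=k,\qquad Q^k_y=\Gamma_y(Q^k_{y-1})\quad(y\ge1).
\]

\emph{Excursions.} We recall the correspondence from \cite{kz}. Consider the walk on $\ZP$ that uses the same coins at sites $y\ge1$, and that always steps from $0$ to $1$. The excursions of the original walk to the right of $0$ are the initial excursions of this walk.

If its first $k$ excursions are finite, then during them it steps from $y$ to $y+1$ exactly $Q^k_y$ times. So $Q^k$ hits $0$. If instead one of them is infinite, then the walk tends to $+\infty$. In that case the total numbers $R_y$ of steps from $y$ to $y+1$ satisfy $R_0\le k$ and $1\le R_y\le\Gamma_y(R_{y-1})$, so $Q_y^k\ge R_y\ge1$ for all $y$. Thus the first $k$ excursions are finite if and only if $Q^k$ hits $0$.

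\emph{Moments.} Define a restarted chain by $\tilde Q_0=k$ and $\tilde Q_y=\Gamma_y(\max(\tilde Q_{y-1},1))$, and put $X_y=\tilde Q_y^{1/2}$. We check our hypotheses for $X$, with $y$ as time and with $\theta$ the spatial shift. Condition (I) holds with $m=1$, by uniform ellipticity.

Let $\ell>M$, and let $S$ be the number of ones among the first $M$ coins at $y$. Then
\[
D:=\Gamma_y(\ell)-\ell=2S-M+\sum_{j=1}^{\ell-M+S}(G_j-1),
\]
where the $G_j$ are i.i.d.\ geometric variables with mean $1$ and variance $2$, independent of $S$. Write $d_y=\sum_i(2\omega(y,i)-1)$. Given $\omega$, and uniformly in $\omega$,
\[
\Exp D=d_y,\qquad\Exp D^2=2\ell+O(1),\qquad\Exp|D|^3=O(\ell^{3/2}).
\]
From $x=\sqrt\ell$, the increment of $X$ is $\Delta=\sqrt{\ell+D}-\sqrt\ell$. We have $|\Delta|\le|D|/x$, which gives (B) with $p=3$; the finitely many states $\ell\le M$ cause no difficulty. Next use the expansion $\sqrt{1+t}=1+t/2-t^2/8+O(|t|^3)$, valid for $t\ge-1$, and the identity $\Delta^2=D-2x\Delta$. They give
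\[
x\,\Exp\Delta=\frac{d_y}2-\frac14+O(x^{-1}),\qquad\Exp\Delta^2=\frac12+O(x^{-1}).
\]
So (M) holds with $\xi=\zeta=0$, and $2\bar c-\bar s^2=\delta-1$.

\emph{Conclusion.} Suppose that $\delta\le1$. By Theorem~\ref{thm:main}(i), $\tilde Q$ visits a fixed bounded set infinitely often. At each visit it jumps to $0$ with probability bounded below, by uniform ellipticity. Hence $\tilde Q$ hits $0$ a.s., and so does $Q^k$, which agrees with $\tilde Q$ until that time. As $k$ was arbitrary, all excursions to the right are finite. By symmetry, all excursions to the left are finite if $\delta\ge-1$. This proves recurrence for $|\delta|\le1$.

Suppose now that $\delta>1$. By Theorem~\ref{thm:main}(ii), a.s.\ there is a $y_0$ with $\tilde Q_y\ge1$ for all $y\ge y_0$. Since $Q^k_{y_0}\to\infty$ as $k\to\infty$, monotonicity shows that $Q^k$ never hits $0$ if $k$ is large enough. So the excited random walk completes only finitely many excursions to the right, and hence visits every site only finitely often. Its excursions to the left are all finite, so it tends to $+\infty$. The case $\delta<-1$ is symmetric.
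\end{proof}

\begin{thebibliography}{99}

\bibitem{abo} G. Amir, N. Berger and T. Orenshtein, Zero--one law for directional transience of one dimensional excited random walks, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{52} (2016) 47--57.

\bibitem{dkw} D. Denisov, D. Korshunov and V. Wachtel, \emph{Markov Chains with Asymptotically Zero Drift: Lamperti's Problem}, Cambridge University Press, 2025.

\bibitem{ek} S.N. Ethier and T.G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{gw} N. Georgiou and A.R. Wade, Non-homogeneous random walks on a semi-infinite strip, \emph{Stochastic Process. Appl.} \textbf{124} (2014) 3179--3205.

\bibitem{kz} E. Kosygina and M.P.W. Zerner, Positively and negatively excited random walks on integers, with branching processes, \emph{Electron. J. Probab.} \textbf{13} (2008) 1952--1979.

\bibitem{kzsurvey} E. Kosygina and M.P.W. Zerner, Excited random walks: results, methods, open problems, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} \textbf{8} (2013) 105--157.

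\bibitem{kos} G. Kozma, T. Orenshtein and I. Shinkar, Excited random walk with periodic cookies, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{52} (2016) 1023--1049.

\bibitem{lamp1} J. Lamperti, Criteria for the recurrence or transience of stochastic processes I, \emph{J. Math. Anal. Appl.} \textbf{1} (1960) 314--330.

\bibitem{lamp2} J. Lamperti, A new class of probability limit theorems, \emph{J. Math. Mech.} \textbf{11} (1962) 749--772.

\bibitem{lamp3} J. Lamperti, Criteria for stochastic processes II: passage-time moments, \emph{J. Math. Anal. Appl.} \textbf{7} (1963) 127--145.

\bibitem{lw} C.H. Lo and A.R. Wade, Non-homogeneous random walks on a half strip with generalized Lamperti drifts, \emph{Markov Process. Related Fields} \textbf{23} (2017) 125--146.

\bibitem{loynes} R.M. Loynes, The stability of a queue with non-independent inter-arrival and service times, \emph{Proc. Cambridge Philos. Soc.} \textbf{58} (1962) 497--520.

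\bibitem{mai} M.V. Menshikov, I.M. Asymont and R. Iasnogorodskii, Markov processes with asymptotically zero drifts, \emph{Probl. Inf. Transm.} \textbf{31} (1995) 248--261.

\bibitem{mpw} M. Menshikov, S. Popov and A. Wade, \emph{Non-homogeneous Random Walks}, Cambridge University Press, 2017.

\bibitem{mv} M. Menshikov and S. Volkov, Urn-related random walk with drift $\rho x^\alpha/t^\beta$, \emph{Electron. J. Probab.} \textbf{13} (2008) 944--960.

\bibitem{mw} M.V. Menshikov and A.R. Wade, Random walk in random environment with asymptotically zero perturbation, \emph{J. Eur. Math. Soc.} \textbf{8} (2006) 491--513.

\bibitem{nn} N.P.N. Ngoc and T.-M. Nguyen, Recurrence and transience of random walks with drift $\rho x^\alpha/t^\beta$, arXiv:2609.11046 (2026).

\bibitem{pv} G.C. Papanicolaou and S.R.S. Varadhan, Boundary value problems with rapidly oscillating random coefficients, in \emph{Random Fields (Esztergom, 1979)}, North-Holland, 1981, pp.~835--873.

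\bibitem{ry} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{zerner} M.P.W. Zerner, Multi-excited random walks on integers, \emph{Probab. Theory Related Fields} \textbf{133} (2005) 98--122.

\end{thebibliography}

\end{document}
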